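\documentclass[prl,floatfix,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Naturally Heavy Stops from a Modulus Locked to the Electroweak Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gripaios and West found a supersymmetric model with stops above 2 TeV and fine-tuning measure $D\le4$, but it needs a Higgs boson heavier than 350 GeV. We obtain a parametrically larger improvement with a 125 GeV Higgs boson. An exact $Z_N$ symmetry permutes $N$ copies of the theory and shifts a modulus on which their Higgs masses depend. For a suitable dependence the vacuum is unique up to the symmetry, and it holds one copy at a small, calculable distance from the electroweak transition as the parameters vary. In a supersymmetric example the stop mass is about $40\ \text{GeV}\sqrt N$, while at leading order $D\le3$ for every parameter and arbitrarily large $N$. The choice $N=10^6$ gives 40 TeV stops and satisfies collider, fifth-force and stellar bounds. We do not provide a cosmology for the copies.
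\end{abstract}
\maketitle

\section{Limits on the Natural Scale of New Physics}

The standard model (SM) describes collider data with a Higgs boson of mass $m_h=125$ GeV and a vacuum expectation value $v=174$ GeV. Both are quadratically sensitive to the scale $\Lambda_t$ at which the top loop is cut off. The usual measure of this sensitivity is \cite{BG}
\begin{gather}\label{D}
D=\max_{X,P}\left|\frac{\partial\log X}{\partial\log P}\right| .
\end{gather}
We let $X$ run over $m_h^2$, $v^2$, $m_Z^2$ and $m_t^2$, and $P$ over the continuous parameters of the Lagrangian.

Following Barbieri and Hall \cite{BH}, Gripaios and West \cite{GW} argued that extra Higgs fields can raise $\Lambda_t$ at fixed tuning. In the fat Higgs model \cite{fat} they obtained stop masses $m_{\tilde t}>2$ TeV, with sensitivities to $m_{\tilde t}^2$ of at most 4, for $350<m_h/\text{GeV}<500$.

The Higgs discovery has closed that route, as is known from studies of singlet models \cite{lambda}. The reason is general. Take any set of scalars $\phi_a$ with potential $V_0(\phi)-c\,m_t^2(\phi)$, where the top loop gives $c=3\Lambda_t^2/8\pi^2$. At a minimum with mass matrix ${\cal M}^2$ one has $\partial\phi/\partial c={\cal M}^{-2}\nabla m_t^2$. If the eigenstate of mass $m_i$ couples to the top with $\kappa_i$ times the SM strength, it follows that
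\begin{gather}\label{sum}
\frac{\partial\log m_t^2}{\partial\log\Lambda_t^2}
=\frac{3m_t^2\Lambda_t^2}{4\pi^2v^2}\sum_i\frac{\kappa_i^2}{m_i^2}.
\end{gather}
No term is negative, so the observed boson, with $\kappa_i\simeq1$, implies $\Lambda_t\lesssim450\ \text{GeV}\sqrt D$.

Hidden copies of the top quark evade this bound \cite{twin}. Supersymmetric twin Higgs models reach $m_{\tilde t}\simeq2$ TeV at $D\sim10$ \cite{susytwin} and 3.5 TeV at $D\sim100$ \cite{CH}. Additional sectors \cite{FV,turtles} or special potentials \cite{Geg} give further gains of limited size.

Two proposals are especially close to ours. Hook \cite{Hook} coupled $N$ copies of the SM to a modulus that realizes $Z_N$ non-linearly, and observed that its potential is exponentially small in $N$ unless the copies pass through a phase transition. For $N=3$ or 4 he obtained a light Higgs doublet and, after adding an ingredient to reverse the sign of its squared mass, a 10 TeV cutoff. Allowing only one positive squared mass at a time, he found no parametric gain at large $N$. In $N$naturalness \cite{NN}, $N$ copies have squared masses $-(\Lambda_H^2/N)(2i+r)$, so some copy is light by accident. The offset $r$ is free and moves with the top loop. This is natural in a statistical sense, but the light copy has $D\sim N$.

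Below we combine Hook's symmetry with the spectrum of \cite{NN}, and show that the modulus can fix the offset, at $r\simeq1+1/\sqrt3$. The Higgs mass parameter then has the right sign and is insensitive to the top loop. We go on to give a supersymmetric model with
\begin{gather}\label{main}
m_{\tilde t}\gtrsim40\ \text{GeV}\,\sqrt N,\qquad D\le3 .
\end{gather}
Thus the natural stop mass is no longer proportional to $\sqrt D$. In contrast with cosmological relaxation \cite{GKR}, this is a property of the ground state.

\section{Improved Naturalness from Replicated Higgs Sectors}

Consider $N$ sectors, each with its own gauge group, and a modulus $\varphi=F\theta$ with $\theta$ of period $2\pi$. The Lagrangian is
\begin{gather}\label{L}
{\cal L}=\tfrac12(\partial\varphi)^2+\sum_{k=0}^{N-1}{\cal L}_1(\psi_k;\theta+k\epsilon),\qquad \epsilon=\frac{2\pi}{N},
\end{gather}
where $\psi_k$ denotes the fields of sector $k$. A shift of $\theta$ by $\epsilon$ is undone by a cyclic permutation. This symmetry is exact, so the parameters $P$ in (\ref{D}) are those of ${\cal L}_1$. For large $F$ the modulus is a classical background, with potential
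\begin{gather}\label{V}
V(\theta)=\sum_kE(\theta+k\epsilon),
\end{gather}
where $E$ is the vacuum energy of one sector. A Higgs potential $\sigma|H|^2+\lambda|H|^4$ gives
\begin{gather}\label{E}
E(\theta)=E_0(\theta)-\frac{\sigma(\theta)^2}{4\lambda(\theta)}\,\Theta(-\sigma).
\end{gather}
Here $\sigma$ includes the top loop, and $E_0$ includes all contributions to the vacuum energy from heavy fields. Logarithms from light fields will be added afterwards.

We assume that $E_0$ and $\sigma$ are analytic and periodic, and that $\sigma$ has just two zeros $\theta_1<\theta_2$, both simple, with $\sigma<0$ between them. On $[\theta_1,\theta_2]$, $\lambda$ is analytic and positive. All these functions depend smoothly on $P$. With subscripts denoting values at the zeros, define
\begin{gather}\label{eta}
\Delta=\theta_2-\theta_1,\qquad
\eta=\frac{\sigma_2'^{\,2}/\lambda_2}{\sigma_1'^{\,2}/\lambda_1}.
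\end{gather}

Our general result, which does not require supersymmetry, is the following. {\it If $\eta\le1/10$ and $N$ is large, $V$ has exactly one minimum in each period $\epsilon$. At this minimum the first sector beyond $\theta_1$ has}
\begin{gather}\label{mh}
m_h^2=\frac{4\pi u}{N}\,|\sigma_1'|,\qquad v^2=\frac{m_h^2}{4\lambda_1},
\end{gather}
{\it up to relative corrections $O(1/N)$, where}
\begin{gather}
u=u_0+O(\eta+1/N),\qquad u_0=\frac12+\frac1{\sqrt{12}}\simeq0.79,\label{u}\\
\left|\frac{\partial\log u}{\partial\log P}\right|\le\frac{\eta N}{2}\left|\frac{\partial\Delta}{\partial\log P}\right|+O(\eta+1/N).\label{du}
\end{gather}
We identify this sector with ours. For $\eta\lesssim1/N$, its weak scale is about as sensitive to $P$ as the slope $\sigma_1'$, which involves no cancellation.

To prove this, note that the sum (\ref{V}) keeps only the Fourier modes $m=lN$ of $E$, with $l$ an integer. If $E_0$ is analytic and bounded by $K$ for $|\text{Im}\,\theta|\le d$, its Fourier coefficients are at most $Ke^{-d|m|}$. It therefore contributes a constant, up to terms exponentially small in $N$ \cite{Hook}.

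Write the rest of $E$ as $U(t)$, with $t=\theta-\theta_1\in[0,\Delta]$. Both $U$ and $U'$ vanish at the endpoints, while $U''(0)=-\sigma_1'^{\,2}/2\lambda_1$ and $U''(\Delta)=\eta U''(0)$. Three integrations by parts give
\begin{gather}
\int_0^\Delta\!U e^{-imt}dt=\frac{U''(0)}{(im)^3}\left(1-\eta e^{-im\Delta}+R_m\right),\nonumber\\
R_m=\int_0^\Delta\frac{U'''(t)}{U''(0)}\,e^{-imt}dt ,\nonumber
\end{gather}
and a fourth shows that $R_m=O(1/m)$. Now let $u=(\theta-\theta_1)/\epsilon$ and $\omega=\Delta/\epsilon$, and introduce the periodic Bernoulli functions
\begin{gather}
B_j(u)=-j!\sum_{l\ne0}\frac{e^{2\pi ilu}}{(2\pi il)^j}.\nonumber
\end{gather}
Summing over $m=lN$, and dropping a constant, we find
\begin{gather}\label{bern}
V=A\left[B_3(u)-\eta B_3(u-\omega)+\rho(u)\right],\quad A=\frac{\epsilon^2\sigma_1'^{\,2}}{12\lambda_1}.
\end{gather}
The Fourier coefficients of the remainder $\rho$ are $O(1/Nl^4)$, so $\rho$, $\rho'$ and $\rho''$ are all $O(1/N)$.

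By symmetry we may take $0\le u<1$, where $B_1=u-\frac12$ and $B_2=(u-\frac12)^2-\frac1{12}$. Since $B_3'=3B_2$, the stationary points are the zeros of
\begin{gather}\label{G}
G(u)=(u-\tfrac12)^2-\tfrac1{12}-\eta B_2(u-\omega)+\tfrac13\rho'.
\end{gather}
Because $-\frac1{12}\le B_2\le\frac16$, any zero satisfies
\begin{gather}
\frac{1-\eta}{12}\le(u-\tfrac12)^2\le\frac{1+2\eta}{12}\nonumber
\end{gather}
up to $O(1/N)$. It therefore lies in $(0.18,0.23)$ or in $(0.77,0.82)$. Moreover,
\begin{gather}
G'=2(u-\tfrac12)-2\eta B_1(u-\omega)+O(1/N)\nonumber
\end{gather}
is below $-0.43$ on the first interval and above $0.43$ on the second. As $G(0)=G(1)>0>G(\frac12)$, each interval contains exactly one zero. The first is a maximum of $V$ and the second is its only minimum, which proves (\ref{u}). Sector $k=0$ then has $\sigma=-|\sigma_1'|u\epsilon\,[1+O(\epsilon)]$, and $m_h^2=-2\sigma$ gives (\ref{mh}).

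For the sensitivity, write $\partial_P=\partial/\partial\log P$ and use $\partial_Pu=-\partial_PG/G'$. At fixed $u$,
\begin{gather}
\partial_PG=2\eta B_1(u-\omega)\,\partial_P\omega-B_2(u-\omega)\,\partial_P\eta+\tfrac13\partial_P\rho'.\nonumber
\end{gather}
The first term is at most $\eta N|\partial_P\Delta|/2\pi$ in magnitude, and the second is $O(\eta)$. The third is $O(\eta+1/N)$, because
\begin{gather}
\partial_PR_m=\eta\,\frac{U'''(\Delta)}{U''(\Delta)}\,e^{-im\Delta}\,\partial_P\Delta+O(1/m).\nonumber
\end{gather}
Dividing by $uG'>0.77\times0.43>1/\pi$ gives (\ref{du}). (Where $B_1$ jumps, the bound applies to both one-sided derivatives.) The constants in the error terms involve only $\partial_P\log\eta$, $\partial_P\Delta$, $U'''(\Delta)/U''(\Delta)$ and finitely many derivatives of $U/U''(0)$.

The mechanism is that the leading term of (\ref{bern}) depends on $\theta_1$ only through $\theta-\theta_1$. A change in the top loop moves the transition, and the modulus follows it. There is no conflict with (\ref{sum}), since the cutoff now multiplies the squared top masses of all the sectors, and the response of ours is not a sum of squares. The second zero is the obstacle: its term depends on $\omega$, which changes at a rate $O(N)$. For the sinusoidal $\sigma$ of \cite{Hook} one has $\eta=1$, and the two zeros compete on equal terms. Locking occurs when one zero is much shallower than the other.

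We next include the loops of light fields. Fields that are massive at the transition are already accounted for, since they only change $E_0$, $\sigma$ and $\lambda$ analytically. For $\sigma<0$ the squared masses of the SM fields are proportional to $\sigma$, and the one-loop potential \cite{CW} gives
\begin{gather}
U=-\frac{\sigma^2}{4\lambda}\left(1+\kappa\log\frac{|\sigma|}{m_h^2}\right),\nonumber\\
\kappa=\frac{12m_t^4-6m_W^4-3m_Z^4-m_h^4}{16\pi^2m_h^2v^2}\simeq0.1,\label{kappa}
\end{gather}
with non-logarithmic terms absorbed in $\lambda$. For $\sigma>0$ there is a term $\sigma^2\log\sigma/16\pi^2$. Its relative weight is $\lambda/4\pi^2\simeq0.003$, and we neglect it.

To first order in $\kappa$, then, $U\propto-t^{2+\kappa}$ near $t=0$. This singularity contributes $-\Gamma(3+\kappa)/(im)^{3+\kappa}$ to the Fourier integral at large $m$, so $B_3(u)$ is replaced by a positive multiple of
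\begin{gather}
\sum_{l\ge1}l^{-3-\kappa}\sin(2\pi lu-\pi\kappa/2).\nonumber
\end{gather}
Expanding about $\kappa=0$, the minimum moves by
\begin{gather}\label{shift}
\delta u=\frac{\sqrt3\,\kappa}{\pi^2}\sum_{l\ge1}\frac{\log l\,\cos2\pi lu_0-\frac\pi2\sin2\pi lu_0}{l^2}\simeq0.24\,\kappa ,
\end{gather}
a shift of 3\%. The term from $\theta_2$ changes similarly and keeps its factor $\eta$. At higher orders the leading singularity of $E$ is still a function of $\sigma$ and the dimensionless couplings, so its contribution to $V$ still depends on the position of the transition only through $u$.

\section{A Supersymmetric Model with a Locked Weak Scale}

Supersymmetry provides a radiatively stable way to make $\eta$ small. The soft terms and $\mu$ renormalize homogeneously, so it is enough that supersymmetry breaking be weaker in the sectors near $\theta_2$.

Let each sector be a copy of the minimal supersymmetric SM, with all its mass parameters proportional to
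\begin{gather}\label{w}
w(\theta)=\frac{Q^n}{1+Q+\dots+Q^n},\qquad Q=\left|\frac{1+\zeta e^{i\theta}}{1-\zeta e^{i\theta}}\right|^2 .
\end{gather}
We take $\zeta=1/2$ and fix the integer $n$ below. This profile needs no small parameter. It arises, for example, from a clockwork chain \cite{clock} of singlets in each sector, with superpotential
\begin{gather}
fX_n+m\sum_{i=1}^nY_i\left[(1+\zeta e^{i\theta})X_{i-1}-(1-\zeta e^{i\theta})X_i\right].\nonumber
\end{gather}
The $Y_i$ adjust to cancel all the $F$-terms except that of the massless combination of the $X_i$, whose squared components are proportional to $Q^i$. The $F$-term of $X_n$ thus has magnitude $fw$, and contact interactions with $X_n$ give masses proportional to $w$.

We also let the soft mass of $H_u$ contain a term in $\sin\theta$. The neutral Higgs potential of one sector is
\begin{align}
V_1={}&w^2\left[\hat m^2|H_u^0|^2+m_d^2|H_d^0|^2-b\,(H_u^0H_d^0+\text{h.c.})\right]\nonumber\\
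&+\tfrac18(g^2+g'^2)\left(|H_u^0|^2-|H_d^0|^2\right)^2,\label{pot}
\end{align}
where $m_d^2=\mu^2+m_{H_d}^2$ and
\begin{gather}
\hat m^2=m_u^2-M^2\sin\theta,\qquad m_u^2=\mu^2+m_{H_u}^2-\delta_t,\nonumber\\
\delta_t=\frac{3y_t^2}{4\pi^2}M_{\tilde t}^2\log\frac{\Lambda}{M_{\tilde t}}.\nonumber
\end{gather}
The stop mass is $wM_{\tilde t}$, and $\delta_t$ is the leading-logarithmic stop loop, as in \cite{GW}. We take $\log(\Lambda/M_{\tilde t})\ge1$. For now the soft terms are specified at the scale $w\Lambda$, so that $\delta_t$ is the same in all sectors.

Define
\begin{gather}
\xi=\frac{m_u^2-b^2/m_d^2}{M^2},\qquad\tan\beta=\frac{m_d^2}{b},\nonumber
\end{gather}
and consider the region
\begin{gather}
|\xi|\le\tfrac12,\qquad\tan\beta\ge3,\qquad m_d^2\ge4M^2,\nonumber\\
\mu^2\le M^2,\qquad b^2/m_d^2\le\tfrac12M^2,\qquad\delta_t\le\tfrac12M^2 .\label{region}
\end{gather}
None of these conditions involves $N$. They imply
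\begin{gather}
\hat m^2+m_d^2-2b\ge m_d^2(1-\cot\beta)^2-\tfrac32M^2>0,\nonumber
\end{gather}
so (\ref{pot}) is bounded below for every $\theta$.

The determinant of the Higgs mass matrix is $w^4m_d^2M^2(\xi-\sin\theta)$. Its smaller eigenvalue $\sigma$ is therefore negative precisely between
\begin{gather}
\theta_1=\arcsin\xi\qquad\text{and}\qquad\theta_2=\pi-\theta_1 .\nonumber
\end{gather}
On this arc the minimum of (\ref{pot}) is
\begin{gather}
U=-\frac{w^4\left[m_d^2-\hat m^2-\sqrt{(m_d^2+\hat m^2)^2-4b^2}\,\right]^2}{2(g^2+g'^2)}.\nonumber
\end{gather}
The bracket is analytic and vanishes only at the endpoints, where it has simple zeros. Hence $E$ has exactly the form (\ref{E}). At either endpoint the massless doublet lies along $(\sin\beta,\cos\beta)$, so
\begin{gather}
|\sigma_i'|=w(\theta_i)^2M^2\sin^2\beta\cos\theta_1,\nonumber\\
\lambda_1=\lambda_2=\tfrac18(g^2+g'^2)\cos^22\beta.\label{slope}
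\end{gather}

For $\zeta=1/2$ we have $Q=(5+4\cos\theta)/(5-4\cos\theta)$, which exceeds 5.5 for $|\theta|\le\pi/6$. Since $Q(\pi-\theta)=1/Q(\theta)$, it follows that $w(\theta_2)=Q(\theta_1)^{-n}w(\theta_1)$ and
\begin{gather}\label{etab}
\eta=Q(\theta_1)^{-4n}<5.5^{-4n}.
\end{gather}
We choose the smallest $n$ with $5.5^{4n}\ge3N$, so that $\eta N\le1/3$. Three links suffice up to $N=2\times10^8$. As $n$ grows like $\log N$, the constants in the error terms of the previous section grow only as powers of $\log N$, and the strip of analyticity narrows only as $1/\log N$. The errors therefore still vanish at large $N$.

We can now bound the sensitivities. For $|\theta|\le\pi/6$,
\begin{gather}
0\le\frac{\partial\log w}{\partial\log Q}\le\frac1{Q-1}<\frac29,\nonumber\\
\left|\frac{\partial\log Q}{\partial\theta}\right|=\frac{40|\sin\theta|}{25-16\cos^2\theta}\le\frac{20}{13},\nonumber\\
\frac{\partial\log Q}{\partial\log\zeta}=\frac{24\cos\theta}{25-16\cos^2\theta}\le\frac83 .\nonumber
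\end{gather}
These give $|\partial\log\sigma_1'/\partial\theta_1|<1.27$ and $|\partial\log\sigma_1'/\partial\log\zeta|<1.2$. Also $|\partial\theta_1/\partial\xi|\le2/\sqrt3$ and $|\partial\Delta/\partial\xi|\le4/\sqrt3$. Equations (\ref{mh}) and (\ref{du}) then yield
\begin{gather}\label{dxi}
\left|\frac{\partial\log m_h^2}{\partial\xi}\right|\le1.27\,\frac2{\sqrt3}+\frac16\,\frac4{\sqrt3}<2,
\end{gather}
and the same holds for $v^2$, $m_Z^2$ and $m_t^2$.

Each parameter enters through $\xi$ and through the explicit factors in (\ref{slope}) and in the $Z$ and top masses. The strongest explicit dependence on $\beta$ is that of $v^2\propto\sin^2\beta/\cos^22\beta$, whose logarithmic derivative with respect to $\tan\beta$ is at most 0.7 in magnitude. Table~\ref{tab} collects the results, which show that $D\le3$ throughout (\ref{region}).

\begin{table}
\caption{\label{tab}Upper bounds on the sensitivities in the region (\ref{region}), at leading order and large $N$. By (\ref{dxi}), the total is at most twice the second column plus the third.}
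\begin{ruledtabular}
\begin{tabular}{lccc}
$P$&$|\partial\xi/\partial\log P|$&explicit&total\\ \hline
$M_{\tilde t}^2$ or $\Lambda$&1/2&0&1\\
$m_{H_u}^2$&3/2&0&3\\
$m_{H_d}^2$&1/2&0.7&1.7\\
$\mu^2$&10/9&0.2&2.5\\
$b$&1&0.7&2.7\\
$M^2$&1/2&1&2\\
$\zeta$&0&1.2&1.2\\
$y_t^2$&1/2&1&2\\
$g^2+g'^2$&0&1&1
\end{tabular}
\end{ruledtabular}
\end{table}

The insensitivity extends to finite changes. As $\xi$ crosses its whole range, $m_u^2$ changes by $M^2$, which is of order $Nm_h^2$. Yet $w(\theta_1)^2\cos\theta_1$, and with it $m_h^2$, changes by less than a factor of 1.4.

How heavy are the stops? Take $M_{\tilde t}=M$ and $\Lambda=100M$, which gives $\delta_t=0.35\,y_t^2M^2$, within (\ref{region}). Equations (\ref{mh}) and (\ref{slope}) give
\begin{gather}\label{stop}
m_{\tilde t}^2=\frac{Nm_h^2}{4\pi u\sin^2\beta\cos\theta_1}\gtrsim(40\ \text{GeV})^2N,
\end{gather}
which completes the derivation of (\ref{main}). For $N=10^6$ and $10^7$ the stops lie at about 40 and 130 TeV. The higgsinos and gauginos can be as heavy as the stops.

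The ratio $m_h/v$ is that of the minimal supersymmetric SM with heavy superpartners. Once the top-loop correction to $\lambda$ is included, its measured value requires $\tan\beta\simeq5$ for $m_{\tilde t}\simeq40$ TeV and small stop mixing, and is compatible with $\tan\beta\ge3$ up to a few hundred TeV \cite{BGSS}. This correction scales roughly as $y_t^4$ and supplies about 60\% of $\lambda$. It adds about 1.2 to the sensitivity of $v^2$ to $y_t^2$, which thus stays below 3.

What can be observed? The only new light state coupled to our sector is $\varphi$. Its mass follows from $\partial^2V/\partial u^2=\sqrt3A$, and its mixing angle $\alpha$ with the Higgs boson follows from the term $-u\epsilon|\sigma_1'||H|^2$. At leading order,
\begin{gather}\label{phi}
m_\varphi=\frac{m_hv}{48^{1/4}u_0\,\epsilon F},\qquad
\alpha=\frac{v}{\sqrt2\,u_0\,\epsilon F}=12^{1/4}\frac{m_\varphi}{m_h}.
\end{gather}
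The last relation is independent of $N$, $F$ and the profile $w$, and so tests the mechanism directly.

Stellar cooling requires $\alpha\lesssim2\times10^{-10}$ for $m_\varphi\lesssim1$ keV, and fifth-force limits are stronger only below about 0.5 eV \cite{stars}. For $N=10^6$ and $F=3\times10^{17}$ GeV we find $m_\varphi\simeq6$ eV and $\alpha\simeq8\times10^{-11}$, which is allowed. With $F$ below the reduced Planck mass, this window remains open up to $N\simeq2\times10^7$. Corrections to Higgs couplings and electroweak precision observables are of order $\alpha^2$ or $v^2/m_{\tilde t}^2$, and are negligible.

To summarize, at fixed $D$ the ratio $m_{\tilde t}/m_h$ can be made arbitrarily large. Stops of order 100 TeV are compatible with the measured Higgs mass and with the bounds on $\varphi$, at a tuning no worse than that which gave 2 TeV in \cite{GW}. The cost is a large number of hidden sectors.

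We close with the assumptions and the questions left open. First, Table~\ref{tab} is a leading-order result, and we expect corrections of order $\kappa$ to the numbers in it and in (\ref{stop}) and (\ref{phi}). If the soft terms are generated at a scale common to all sectors, $\delta_t$ depends logarithmically on $w$. For $n=3$ this lowers $\xi$ at the second zero by about 0.3. Provided $\theta_2$ stays within $\pi/6$ of $\pi$, one still has $\eta N\lesssim10^{-2}$ for $N=10^6$.

Second, no sector should undergo another phase transition as $\theta$ varies. We therefore assume small $A$-terms and sufficiently heavy sleptons and remaining squarks. We also assume that the scalar partner of $\varphi$ and the flat direction of the chain are stabilized, and that any supersymmetry breaking not proportional to $w$ is small even near $\theta_2$. We have not constructed a complete mediation sector.

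Third, (\ref{L}) omits direct couplings between sectors and a bare potential in $\cos N\theta$. Both omissions are radiatively stable. The former couplings are generated only by exchange of $\varphi$ or gravitons, and the latter only with the exponential suppression found for $E_0$.

Finally, cosmology requires that our sector be reheated preferentially. The mechanism of \cite{NN} does not apply unchanged, because the sectors near $\theta_2$ contain Higgs bosons lighter than ours. We have not established whether a reheating field with $\theta$-dependent couplings can give a viable history.

\end{document}
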